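\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\bp}{\backprime}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title[Euler-alignment equations with pressure]{On the critical threshold for Euler-alignment equations with pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q35, 35L60, 35B44}
\keywords{Euler-alignment equations, Riemann invariants, critical thresholds, invariant regions}

\begin{abstract}
We prove that the one-dimensional Euler-alignment system with pressure $A\rho^\gamma$ has a critical threshold for general positive influence functions $\psi$. The question was left open by Carrillo, Choi, Tadmor and Tan, who treated zero pressure, and isothermal pressure with constant $\psi$. For periodic isothermal flows we locate the threshold up to a margin $O(\sqrt A\,\|\psi_x\|_\infty)$, and we show that a margin of order $\sqrt A$ is necessary. For periodic flows with any $\gamma\ge1$, and for isothermal flows of finite mass on the line, the sign of $\inf(u_{0x}+\psi*\rho_0)$ decides between global regularity and breakdown once the pressure is weak enough. The data may be arbitrarily large.
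\end{abstract}
\maketitle

\section{Introduction}

It has been known since the work of Lax \cite{La} that compression in a one-dimensional gas steepens into shocks. A forcing term can change this picture. One example is the alignment force of Cucker--Smale hydrodynamics, which leads to the system
\begin{equation}\label{EA}
\left\{\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&u_t+uu_x+\frac{(A\rho^\gamma)_x}{\rho}=\int\psi(x-y)\big(u(y,t)-u(x,t)\big)\rho(y,t)\,dy .
\end{aligned}\right.
\end{equation}
Here $\gamma\ge1$, the total mass is one, and $\psi$ is an even, bounded influence function. When there is no pressure, $A=0$, Carrillo, Choi, Tadmor and Tan \cite{CCTT}, sharpening \cite{TT}, proved that the solution stays smooth exactly when
\begin{equation}\label{ct0}
u_{0x}(x)\ge-\psi*\rho_0(x)\quad\text{for all }x .
\end{equation}

If instead the pressure is kept and $\psi$ is constant, the alignment reduces to linear damping. For $\gamma=1$, the same authors proved global regularity in this case under the condition
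\begin{equation}\label{ct1}
u_{0x}(x)\ge-\psi*\rho_0(x)+\sqrt A\,\frac{|\rho_{0x}(x)|}{\rho_0(x)}\quad\text{for all }x .
\end{equation}

Our subject is the full system, with $A>0$ and non-constant $\psi$. Its isothermal version is the hydrodynamic limit of a kinetic flocking model \cite{KMT}. See \cite{Ch,TCGW} for smooth solutions near a constant state, \cite{ACC,CCYZ} for weak solutions, and \cite{Ta} for large-time behavior. Singular kernels are studied in \cite{CDS,BTX}, and multi-dimensional breakdown without pressure in \cite{CT}.

Does the full system have a critical threshold? This was asked in \cite[\S1 and \S4]{CCTT} and left open there. The obstruction is a term of size $\sqrt A\,\psi_x*\rho$, which has no sign and destroys the invariant region behind \eqref{ct1}. We give an affirmative answer for $\psi\ge\psi_m>0$. Periodic isothermal solutions are globally smooth if
\begin{equation}\label{sub}
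u_{0x}\ge-\psi*\rho_0+\sqrt A\,\frac{|\rho_{0x}|}{\rho_0}+K\sqrt A\,\|\psi_x\|_\infty\quad\text{everywhere},
\end{equation}
and they break down if
\begin{equation}\label{super}
u_{0x}<-\psi*\rho_0+\sqrt A\,\frac{|\rho_{0x}|}{\rho_0}-K\sqrt A\,\|\psi_x\|_\infty\quad\text{somewhere}.
\end{equation}
The constant $K$ depends on bounds for $\psi$ and the data, but not on $A$. Thus \eqref{sub} reduces to \eqref{ct0} for $A=0$ and to \eqref{ct1} for constant $\psi$. Its last term cannot be dropped: we show that \eqref{ct1} fails to prevent breakdown for \emph{every} non-constant $\psi$.

We also prove that, for fixed data and all sufficiently small $A>0$,
\begin{equation}\label{dich}
\begin{aligned}
\inf\,(u_{0x}+\psi*\rho_0)>0&\quad\Longrightarrow\quad\text{global regularity},\\
\inf\,(u_{0x}+\psi*\rho_0)<0&\quad\Longrightarrow\quad\text{finite time breakdown}.
\end{aligned}
\end{equation}
This holds for all $\gamma\ge1$ in the periodic case. It also holds for $\gamma=1$ and finite mass on the line, which is the setting of \cite{CCTT}, under a decay condition on $\psi_x$ and $\psi_{xx}$. A rescaling of time turns $(\psi,A,u_0)$ into $(\kappa\psi,\kappa^2A,\kappa u_0)$, so weak pressure is the same as strong alignment.

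To our knowledge, the earlier global smooth solutions of \eqref{EA} with $A>0$ and bounded non-constant $\psi$ are small perturbations of equilibria, as in Choi's theorem \cite{Ch}. The closest large-data results concern isothermal flows, also in several dimensions, with a constant friction coefficient \cite{Pe,CJ}. There the friction must be large compared with Sobolev norms of the data, whereas \eqref{sub} and \eqref{dich} reach the threshold itself. We do not treat kernels with $\inf\psi=0$, or $\gamma>1$ on the line, and \eqref{sub} is void when $\sqrt A\,\|\psi_x\|_\infty$ is large.

The method comes from the work of Tadmor and Wei \cite{TW} on the Euler--Poisson equations. They weight the slopes of the Riemann invariants by a power of the density and look for invariant regions. In our problem this requires control of the density for all time, uniformly in $A$. We obtain it from a \emph{test velocity}, the velocity of particles which feel the alignment force of the actual flow but not its pressure. The test velocity obeys the pressureless threshold exactly, whatever the pressure is.

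Section \ref{sec2} derives the equations for the Riemann invariants and the test velocity. Section \ref{sec3} proves global regularity in the three settings above. Section \ref{sec4} proves breakdown and ends with the example showing that the margin in \eqref{sub} is needed.

\section{Riemann invariants}\label{sec2}

The spatial domain is $\T=\R/\mathbb Z$ or, if $\gamma=1$, possibly $\R$. We write $\|\cdot\|$ for the supremum norm in $x$. Throughout, $A>0$, $\rho_0>0$, $\int\rho_0=1$, and
\[
\psi\in C^1\ \text{is even},\qquad 0<\psi_m\le\psi\le\psi_M,\qquad\|\psi_x\|<\infty .
\]
Mass and momentum are conserved. After a Galilean change of frame we have $\int\rho u=0$.

A \emph{smooth solution} is a $C^1$ solution with $\rho>0$ for which $u$, $u_x$ and $\rho_x/\rho$ are bounded on compact time intervals. We use the classical local theory \cite{LY}: data of this class have a unique smooth solution, which continues as long as the slopes of the Riemann invariants are bounded, and the differentiated equations hold along characteristics. The usual iteration applies because the nonlocal source is bounded in $C^1$ and is locally Lipschitz in the supremum norm. On $\R$ one first subtracts from $\ln\rho$ a mollification of $\ln\rho_0$.

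\subsection{The equations with $\gamma$-law pressure}
Let $a:=\psi*\rho$ and $f:=\psi*(\rho u)$. The alignment force is $F=f-au$, and
\begin{equation}\label{af}
a_t+f_x=0,\qquad \psi_m\le a\le\psi_M,\qquad |a_x|\le\|\psi_x\| .
\end{equation}
Put $\theta:=(\gamma-1)/2$ and $c:=\sqrt{A\gamma}\,\rho^\theta$. Let $\sigma:=c/\theta$ if $\gamma>1$, and $\sigma:=\sqrt A\ln\rho$ if $\gamma=1$. In both cases $c_x=\theta\sigma_x$. With $\lambda:=u-c$ and $\mu:=u+c$, we write
\[
\{\}^\bp:=\partial_t+\lambda\partial_x,\qquad \{\}':=\partial_t+\mu\partial_x,\qquad D_t:=\partial_t+u\partial_x .
\]
The Riemann invariants $R:=u-\sigma$ and $S:=u+\sigma$ satisfy $R^\bp=S'=F$. Following \cite{CCTT}, we shift their slopes:
\[
r:=R_x+a,\qquad s:=S_x+a,\qquad\text{so that}\quad u_x=\frac{r+s}2-a,\quad \sigma_x=\frac{s-r}2 .
\]
Differentiating and using \eqref{af}, we get
\begin{equation}\label{rs}
\begin{aligned}
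r^\bp&=-u_xr+\tfrac\theta2(r-a)(s-r)-ca_x,&\qquad \rho^\bp&=-\rho(s-a),\\
s'&=-u_xs+\tfrac\theta2(s-a)(r-s)+ca_x,&\qquad \rho'&=-\rho(r-a).
\end{aligned}
\end{equation}
With the weight of \cite{TW}, $X:=r/\sqrt\rho$ and $Y:=s/\sqrt\rho$, this gives
\begin{equation}\label{X}
X^\bp=\frac12(a-r)X+\frac\theta2(r-a)(Y-X)-\frac{ca_x}{\sqrt\rho}.
\end{equation}
The reflection $(x,u)\mapsto(-x,-u)$ exchanges $r$ and $s$, so we often display only the estimate for $r$.

Since the momentum is zero,
\[
D_tu=-\psi_mu+\int(\psi(x-y)-\psi_m)\big(u(y)-u(x)\big)\rho(y)\,dy-c\sigma_x ,
\]
and the maximum principle gives
\begin{equation}\label{u}
\|u(t)\|\le e^{-\psi_mt}\|u_0\|+\int_0^te^{-\psi_m(t-\tau)}\|c\sigma_x(\tau)\|\,d\tau .
\end{equation}

We shall use the following \emph{comparison principle}. Let $y_1,\dots,y_n$ be bounded continuous functions, each differentiable along its own family of characteristics. Suppose that wherever $y_i>0$, its derivative is at most $\sum_jb_{ij}y_j$, where the $b_{ij}$ are bounded and $b_{ij}\ge0$ for $j\neq i$. If all $y_i\le0$ initially, they remain so. This follows from Gronwall's inequality for $\sum_i\|(y_i)_+\|$.

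\subsection{The test velocity}
Given a smooth solution and a function $g(t_0)\in C^1_b$, define $g$ for $t\ge t_0$ by
\begin{equation}\label{g}
\dot g=f-ag,\qquad\text{where a dot denotes }\partial_t+g\partial_x .
\end{equation}
Set $E:=g_x+a$ and $w:=u-g$. Let $\cJ$ be the Jacobian of the trajectories $\dot x=g$. By \eqref{af},
\[
\ddot\cJ=(f_x-a_xg)\cJ-a\dot\cJ=-(a\cJ)^{\textstyle\cdot}.
\]
Hence, along each trajectory,
\begin{equation}\label{E}
E\cJ=\dot\cJ+a\cJ=E(t_0),\qquad \dot E=-g_xE=E(a-E).
\end{equation}
It follows that $E\le\max\{\psi_M,\sup E(t_0)\}$, and that $g$ stays $C^1$ as long as $E$ is bounded below. If $E(t_0)\ge m$ with $0<m\le\psi_m$, then $E\ge m$ for as long as $(\rho,u)$ exists. We also record
\begin{equation}\label{gx}
(g_x)^{\textstyle\cdot}=-Eg_x+f_x-a_xg .
\end{equation}
Subtracting \eqref{g} from the equations for $S$, $R$ and $u$, we obtain
\begin{equation}\label{w}
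(\sigma+w)'=-Ew-cg_x,\qquad(\sigma-w)^\bp=Ew-cg_x,\qquad D_tw=-Ew-c\sigma_x .
\end{equation}

\begin{lemma}\label{layer}
Let $u_0\in C_b^2$, let $\rho_0\in C^1$ have $\rho_{0x}/\rho_0$ bounded, and take $g(0)=u_0$. For every $N$ there is a constant $C_N$ such that, for all small $A$, the smooth solution exists and satisfies
\[
Z(t):=\|w\|+\|r-E\|+\|s-E\|\le C_N\sqrt A
\]
as long as $t\le N$ and $E\ge-N$.
\end{lemma}

\begin{proof}
By \eqref{E}, $(E_x)^{\textstyle\cdot}=(2a-3E)E_x+Ea_x$. Thus $E$, $g_x$, $E_x$ and $g_{xx}=E_x-a_x$ are bounded by $C_N$. Since $s-E=(\sigma+w)_x$ and $E-r=(\sigma-w)_x$, the quantities $w_x,\sigma_x,c_x$ are $O(Z)$. While $Z\le1$ we have $|u_x|\le C_N$, and hence $c\le C_N\sqrt A$. Differentiating the first equation in \eqref{w},
\[
(s-E)'=-\mu_x(s-E)-(Ew)_x-(cg_x)_x=O\big(C_N(Z+\sqrt A)\big).
\]
The same bound holds for $(r-E)^\bp$ and $D_tw$. As $Z(0)=O(\sqrt A)$, Gronwall's inequality gives the estimate and keeps $Z<1$ for small $A$.
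\end{proof}

\subsection{The isothermal case $\gamma=1$}
Here $c=\sqrt A$. For a constant $d$, put $P:=(r+d)/\rho$ and $Q:=(s+d)/\rho$. By \eqref{rs},
\begin{equation}\label{P}
P^\bp=\Big(\frac r2+d\Big)(Q-P)+dP-\frac{d(a+d)+ca_x}{\rho}.
\end{equation}
A suitable shift $d$ therefore absorbs the term $ca_x$. On $\T$ we define
\begin{equation}\label{delta}
\delta:=\frac{2\sqrt A\,\|\psi_x\|}{\psi_m},\qquad
\rho_*:=\min_x\frac{\psi_m\,\rho_0(x)}{\max\{\psi_m,r_0(x),s_0(x)\}} .
\end{equation}
Note that $|ca_x|\le\delta\psi_m/2$ and $\rho_*\le\min\rho_0\le1$.

\begin{lemma}\label{lower}
Every smooth periodic isothermal solution satisfies $\rho\ge\rho_*e^{-\delta t}$.
\end{lemma}

\begin{proof}
Take $d=\delta$ in \eqref{P}. The last term contributes nonpositively, and $r/2+\delta>0$ wherever $P>0$. By comparison, $P,Q\le(\psi_m+\delta)e^{\delta t}/\rho_*$. Hence $v=1/\rho$ satisfies
\[
D_tv=\frac{P+Q}2-(a+\delta)v\le(\psi_m+\delta)\Big(\frac{e^{\delta t}}{\rho_*}-v\Big),
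\]
and $v\le e^{\delta t}/\rho_*$ follows.
\end{proof}

\section{Global smooth solutions for sub-critical initial data}\label{sec3}

We start with two lemmas on periodic solutions. Let $\Pi$ be determined by $\Pi_{\rho\rho}=\gamma\rho^{\gamma-2}$ and $\Pi(1)=\Pi_\rho(1)=0$, and put
\[
\omega^2:=\int\rho u^2,\qquad H:=\int\Pi(\rho),\qquad \cE:=\frac{\omega^2}2+AH .
\]
Then $|f|\le\psi_M\omega$ and $|f_x|\le\|\psi_x\|\omega$. The energy identity reads
\begin{equation}\label{en}
\frac{d\cE}{dt}=-\frac12\iint\psi(x-y)|u(x)-u(y)|^2\rho(x)\rho(y)\,dx\,dy\le-\psi_m\omega^2 .
\end{equation}
The first lemma adds a cross term to the energy, a standard device \cite{SK,Ch}. What matters here is that its constants do not involve bounds on the density.

\begin{lemma}\label{decay}
Let $A_1:=\min\{A,1\}$. There are $k,C>0$, depending only on $\gamma,\psi_m,\psi_M$, such that every smooth periodic solution on $[t_0,T)$ satisfies
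\[
\cE(t)\le3\cE(t_0)e^{-2kA_1(t-t_0)},\qquad\int_{t_0}^T\omega\,dt\le C\sqrt{\cE(t_0)/A_1}.
\]
\end{lemma}

\begin{proof}
Let $\xi$ have mean zero and $\xi_x=\rho-1$, so that $\xi_t=-\rho u$. Comparing both sides near $\rho=0,1,\infty$, we find
\[
(1-\rho)_+^2\le C\,\Pi(\rho),\qquad \Pi(\rho)\le C(\rho^\gamma-1)(\rho-1).
\]
Thus $\|\xi\|\le2\int(1-\rho)_+\le C\sqrt H$. The quantity $G:=\int\rho u\xi$ satisfies $A_1|G|\le C\omega\sqrt{AH}\le C\cE$ and
\[
\frac{dG}{dt}=A\int(\rho^\gamma-1)(\rho-1)-\omega^2+\int\rho F\xi\ \ge\ \frac{AH}C-\omega^2-C\omega\sqrt H .
\]
For small $\kappa>0$, the functional $\cE-\kappa A_1G$ lies between $\cE/2$ and $3\cE/2$. By \eqref{en}, Young's inequality and $A_1\le A$, its derivative is at most $-3kA_1\cE$ for some $k>0$. This proves the first claim.

Multiply \eqref{en} by $e^{kA_1(t-t_0)}$ and integrate by parts. The first claim gives
\[
\psi_m\int_{t_0}^Te^{kA_1(t-t_0)}\omega^2\,dt\le4\cE(t_0),
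\]
and the second follows by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{dens}
Consider a smooth periodic solution and a test velocity with $E(t_0)\ge m$, where $0<m\le\psi_m$. Then, with $C=C(\psi_m,\psi_M)$,
\begin{equation}\label{I}
I(t):=\int_{t_0}^t\|g_x\|\,d\tau\le\frac1m\Big[\|g_x(t_0)\|+C\|\psi_x\|\Big(\|g(t_0)\|+\int_{t_0}^t\omega\,d\tau\Big)\Big].
\end{equation}
If $\gamma=1$, then
\[
\min\sigma(t_0)-\|w(t_0)\|-cI\le\sigma\pm w\le\max\sigma(t_0)+\|w(t_0)\|+cI .
\]
If $\gamma>1$, $w(t_0)=0$, and $E\ge\theta g_x$ on $[t_0,t]$, then
\[
e^{-\theta I}\min\sigma(t_0)\le\sigma\pm w\le e^{\theta I}\max\sigma(t_0).
\]
\end{lemma}

\begin{proof}
To get \eqref{I}, integrate \eqref{g} and \eqref{gx}, whose damping rates are at least $\psi_m$ and $m$. Next put $\alpha=\sigma+w$ and $\beta=\sigma-w$. By \eqref{w},
\[
\alpha'=\frac E2(\beta-\alpha)-cg_x\quad(\gamma=1),\qquad
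\alpha'=\frac{E-\theta g_x}2(\beta-\alpha)-\theta g_x\alpha\quad(\gamma>1).
\]
The equation for $\beta^\bp$ is obtained by exchanging $\alpha$ and $\beta$. The comparison principle gives both the upper and the lower bounds.
\end{proof}

\subsection{Critical threshold for periodic isothermal flows}

\begin{theorem}\label{T1}
For every $B\ge1$ there is a constant $K=K(B)$ with the following property. Consider \eqref{EA} on $\T$ with $\gamma=1$, any $A>0$, and $C^1$ data such that
\begin{equation}\label{B}
B^{-1}\le\psi,\rho_0\le B,\qquad\|\psi_x\|\le B,\qquad r_0,s_0\le B .
\end{equation}
If \eqref{sub} holds, then the solution is globally smooth.
\end{theorem}

\begin{remark}
In terms of the Riemann invariants, \eqref{sub} reads $r_0,s_0\ge K\sqrt A\,\|\psi_x\|$. The theorem allows density gradients of order $A^{-1/2}$. By Lemma \ref{decay}, the solutions flock exponentially fast.
\end{remark}

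\begin{proof}
Below, $C$ depends only on $B$. As long as $r,s\ge0$ and $\delta\le1$, \eqref{rs} gives $r^\bp\le r(B-r/2)+\delta B/2$, and therefore
\begin{equation}\label{up}
r,s\le3B .
\end{equation}
If $\delta=0$, then $r$ and $s$ keep their sign and we are done, as in \cite{CCTT}.

Let $\delta>0$. The hypotheses imply $K\delta/(2B)\le r_0,s_0\le B$ and $\rho_*\ge B^{-3}$. By taking $K$ large, we may thus assume that $\delta$ is as small as we wish in terms of $B$, and that
\[
r_0,s_0\ge\delta+8\delta\rho_0/\rho_* .
\]
Let $[0,T)$ be the maximal interval on which the solution is smooth and $r,s>2\delta$. In view of \eqref{up}, it suffices to improve this lower bound on $[0,T)$.

\emph{Step 1: up to time $t_1:=1/\delta$.} Take $d=-\delta$ in \eqref{P}. We have $r/2-\delta>0$ and $\delta(a-\delta)\ge|ca_x|$. The comparison principle and Lemma \ref{lower} yield
\[
r-\delta,\ s-\delta\ \ge\ 8\delta e^{-\delta t}\rho/\rho_*\ \ge\ 8\delta e^{-2\delta t}.
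\]
Since $8>e^2$, it follows that $T>t_1$. For $t\le t_1$ we also have $r,s\ge2\delta\rho$, so $D_t\rho\le\rho(B-2\delta\rho)$. Hence
\begin{equation}\label{rho1}
C^{-1}\le\rho\le B/\delta\qquad\text{on }[0,t_1].
\end{equation}
Moreover $\|u_0\|\le\|u_{0x}\|\le B$ and $e^{-\psi_mt_1}\le\delta/\psi_m\le C\sqrt A$. So \eqref{u} and \eqref{up} give $\|u(t_1)\|\le C\sqrt A$.

\emph{Step 2: the density at later times.} Put $L:=\ln(1/\delta)$. Since $H=\int\rho\ln\rho$, Step 1 gives $\cE(t_1)\le CAL$. Start the test velocity from $g(t_1)=0$, so that $E(t_1)=a\ge\psi_m$ and $\|w(t_1)\|\le C\sqrt A$. By \eqref{I} and Lemma \ref{decay},
\[
I\le C\|\psi_x\|\max\{1,\sqrt A\}\sqrt L\le C\sqrt L .
\]
Lemma \ref{dens} and \eqref{rho1} now show that
\begin{equation}\label{rho2}
e^{-C\sqrt L}\le\rho\le\bar\rho:=\delta^{-1}e^{C\sqrt L}\qquad\text{on }[0,T).
\end{equation}

\emph{Step 3: the weighted slopes.} Since $r>2\delta$, we have $|ca_x|/\sqrt\rho\le\psi_mX/4$. Then \eqref{X} gives
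\[
X^\bp\ge\frac{\psi_m}4X-\frac{\sqrt{\bar\rho}}2X^2 .
\]
This is a linear inequality for $1/X$. Integrating it from time zero, we get
\[
\frac1X\le\frac{\sqrt B}{2\delta}\,e^{-\psi_mt/4}+\frac{2\sqrt{\bar\rho}}{\psi_m}\le C\sqrt{\bar\rho}\qquad\text{for }t_1\le t<T .
\]
The same holds for $Y$. By \eqref{rho2},
\[
r,s\ge\delta^{1/2}e^{-C\sqrt{\ln(1/\delta)}}>3\delta\qquad\text{on }[t_1,T),
\]
provided that $\delta$ is small. Thus $T=\infty$.
\end{proof}

\subsection{Critical threshold for periodic flows with $\gamma\ge1$}
For $\gamma>1$ the equations for $X$ and $Y$ are coupled. We replace the weight $\rho^{-1/2}$ by $\rho^{\gamma/2}$ and add a quadratic correction. The resulting region is invariant because of a term of third order.

\begin{theorem}\label{T2}
Consider \eqref{EA} on $\T$ with $\gamma\ge1$. Let $\rho_0\in C^1$ and $u_0\in C^2$ satisfy $u_{0x}+\psi*\rho_0>0$ everywhere. Then there is $A_0>0$ such that the solution is globally smooth for all $A\le A_0$. Moreover, $\rho$, $1/\rho$ and $u_x$ are bounded uniformly in $t$ and $A$.
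\end{theorem}

\begin{proof}
We introduce a small parameter $\varepsilon$. The constants $C$, $C_1$ and those in $O(\cdot)$ are independent of $\varepsilon$ and $A$.

\emph{Step 1: the initial layer.} Take $g(0)=u_0$, so that $E\ge m$ for some $m\in(0,\psi_m]$. On a fixed interval $[0,t_1]$, Lemma \ref{layer} shows that $R_x-g_x$, $S_x-g_x$ and $c\sigma_x$ are $o(1)$ as $A\to0$. Using \eqref{u}, \eqref{g} and \eqref{gx} in turn, we obtain
\[
\|u\|+\|g\|+\|g_x\|\le Ce^{-mt/2}+o(1).
\]
In particular $\int_0^{t_1}\|u_x\|\,dt\le C+o(1)$. We can therefore choose $t_1$, and then $A_0\le\varepsilon^2$, so that for $A\le A_0$
\[
C^{-1}\le\rho\le C\ \text{ on }[0,t_1],\qquad |u|,|R_x|,|S_x|\le\varepsilon\ \text{ at }t=t_1 .
\]

\emph{Step 2: the density.} Let $T$ be the lifespan. By \eqref{en}, $\omega\le C\varepsilon$ on $[t_1,T)$. Restart the test velocity from $g(t_1)=u(t_1)$. Then $E\ge\psi_m/2$, and \eqref{g}, \eqref{gx} give $\|g\|+\|g_x\|\le C\varepsilon$. Hence $E\ge\theta g_x$, and Lemma \ref{dens} applies.

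Let $t_2\ge t_1$ be the first time at which $\omega^2\le2AH$, with $t_2=T$ if there is none. On $[t_1,t_2)$ we have $\cE\le\omega^2$, so $d\cE/dt\le-\psi_m\cE$ and $\int_{t_1}^{t_2}\omega\le C$. If $t_2<T$, Lemma \ref{dens} bounds $\rho(t_2)$. Then $\cE(t_2)\le2AH(t_2)\le CA$, and Lemma \ref{decay} gives $\int_{t_2}^T\omega\le C$. In either case $I\le C$ on $[t_1,T)$, and Lemma \ref{dens} yields
\begin{equation}\label{C1}
C_1^{-1}\le\rho\le C_1,\qquad|w|\le C\sqrt A,\qquad|u|\le C\varepsilon .
\end{equation}

\emph{Step 3: the invariant region.} Put $U:=R_x/a$ and $V:=S_x/a$. By \eqref{C1}, $F_x=-au_x+O(\varepsilon)$ and $a^\bp=O(\varepsilon)$. From $(R_x)^\bp=-\lambda_xR_x+F_x$ we obtain, for $|U|\le1$,
\[
U^\bp=-\frac a2\big[U+V+(1+\theta)U^2+(1-\theta)UV\big]+O(\varepsilon).
\]
Let $h(z):=z+z^2/2$ and $\zeta:=\eta\rho^{-\gamma/2}$, where $\eta>0$ is a constant. We claim that the region
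\begin{equation}\label{reg}
h(-\zeta)<U,V<h(\zeta)
\end{equation}
is invariant. We have $\zeta^\bp=\frac\gamma2aV\zeta$. At a point where $U=h(z)$ with $z=\pm\zeta$, it follows that
\[
\big(U-h(z)\big)^\bp=-\frac a2\Phi(z,V)+O(\varepsilon),
\]
where
\[
\Phi(z,V):=h(z)+(1+\theta)h(z)^2+V\big[1+(1-\theta)h(z)+\gamma z(1+z)\big].
\]
Expanding with $\gamma=1+2\theta$, we find the identity
\[
\Phi\big(z,h(-z)\big)=\frac{z^3}2+(1+\theta)z^4 .
\]
Fix $\eta$, depending on $C_1$ and $\gamma$, so small that $\Phi(\pm\zeta,\cdot)$ is increasing and $(1+\theta)\zeta\le1/4$. For $h(-\zeta)\le V\le h(\zeta)$ we then have
\[
\Phi(\zeta,V)\ge\zeta^3/2,\qquad\Phi(-\zeta,V)\le-\zeta^3/4 .
\]
Since $\zeta\ge\eta C_1^{-\gamma/2}$, we can fix $\varepsilon$ so small that \eqref{reg} holds at $t_1$ and these cubic terms dominate the error $O(\varepsilon)$. Then $U$ cannot be the first to reach the boundary of \eqref{reg}, and by symmetry neither can $V$. Thus $R_x$ and $S_x$ stay bounded, and $T=\infty$.
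\end{proof}

\subsection{Critical threshold for isothermal flows of finite mass}
On the line the density has no positive lower bound, and Lemma \ref{decay} is not available. We use instead a weight that is monotone in $x$, in the spirit of Glimm's interaction potential \cite{Gl}.

\begin{theorem}\label{T3}
Consider \eqref{EA} on $\R$ with $\gamma=1$. Assume that $\psi\in C^2$ and
\[
|\psi_x|+|\psi_{xx}|\le C\chi,\qquad\chi(x):=(1+x^2)^{-q},\quad q>\tfrac12 .
\]
Let $\rho_0\in C^1$ and $u_0\in C_b^2$ satisfy $u_{0x}+\psi*\rho_0\ge m>0$. There are $A_0,\eta>0$, depending only on $\psi$, $m$ and $\|u_0\|_{C^2}$, such that the solution is globally smooth if
\[
A\le A_0\qquad\text{and}\qquad\sqrt A\,|\rho_{0x}|\le\eta\rho_0 .
\]
\end{theorem}

\begin{remark}
The last condition holds for small $A$ whenever $\rho_{0x}/\rho_0$ is bounded. The variation of $\psi$ need not be small. For example, one may take $\psi=\psi_m+\kappa(1+x^2)^{-p}$ with any $\kappa,p>0$.
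\end{remark}

\begin{proof}
We may assume $m\le\psi_m$. Take $g(0)=u_0$, so that $m\le E\le C$, and now set
\[
U:=\frac{r-E}E,\qquad V:=\frac{E-s}E,\qquad j:=\frac wc,\qquad c=\sqrt A .
\]
Initially $j=0$ and $|U|,|V|\le\eta/m$. We work on a time interval where $|U|,|V|,|j|\le1/10$, and we improve this bound to $3/100$. The theorem then follows by continuity. The constants $C$ depend only on $\psi$, $m$ and $\|u_0\|_{C^2}$.

\emph{Step 1: the test velocity.} Let $\nu:=m/2$, $\cN:=\chi*\rho\le1$ and $\Theta:=\int_{-\infty}^x\cN\le\|\chi\|_{L^1}$. We claim that for small $c$
\begin{equation}\label{loc}
|g_x|+|g_{xx}|\le C(c\cN+e^{-\nu t}),\qquad |\dot\Theta|\le C(c^2\cN+e^{-\nu t}).
\end{equation}
Write $u=g+w$ in $f$. The argument that gave \eqref{u} shows that
\begin{equation}\label{gsup}
\|g(t)\|\le e^{-\psi_mt}\|u_0\|+\int_0^te^{-\psi_m(t-\tau)}\|(\psi-\psi_m)*(\rho w)\|\,d\tau .
\end{equation}
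As $|w|\le c$, we get $\|g\|+\|u\|\le C(c+e^{-mt})$. Since $|\chi_x|\le C\chi$,
\begin{equation}\label{N}
|\cN_x|\le C\cN,\qquad|\cN_t|\le C(c+e^{-mt})\cN .
\end{equation}
Hence $\cN(\tau)\le Ce^{Cc(t-\tau)}\cN(t)$ for $\tau\le t$, both along test trajectories and at fixed $x$. The source in \eqref{gx} is
\[
\int\psi_x(x-y)\big(u(y)-g(x)\big)\rho(y)\,dy=O(c\cN+e^{-mt}).
\]
For $Cc\le\nu$, integration gives the bound on $g_x$. Next,
\[
(g_{xx})^{\textstyle\cdot}=-(E+2g_x)g_{xx}-2a_xg_x+\int\psi_{xx}(x-y)\big(u(y)-g(x)\big)\rho(y)\,dy .
\]
By \eqref{E}, $\exp(-2\int_\tau^tg_x)=E(t)^2/E(\tau)^2\le C$. The same integration therefore bounds $g_{xx}$, and $|E_x|\le C(\cN+e^{-\nu t})$.

To bound $\dot\Theta$ we show that averages of $\rho w$ are of order $c^2$. By \eqref{w},
\[
(\rho w)_t+(g\rho w)_x+E\rho w=-(\rho w^2+c^2\rho)_x,\qquad w(0)=0 .
\]
Given $\varphi\in C_b^1$, put $\phi(y,\tau):=\varphi(\bar y)\exp(-\int_\tau^tE)$. Here the integral is taken along the test trajectory from $(y,\tau)$ to $(\bar y,t)$. Then $\dot\phi=E\phi$, so
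\[
\int\varphi\,\rho w(t)\,dy=\int_0^t\!\!\int(\rho w^2+c^2\rho)\,\phi_y\,dy\,d\tau .
\]
We have $\partial\bar y/\partial y=E(\tau)/E(t)\le C$ and $|\bar y-y|\le C+Cc(t-\tau)$. Consequently
\[
|\phi_y|\le C(1+t-\tau)e^{-m(t-\tau)}\big(|\varphi|+|\varphi_x|\big)(\bar y).
\]
Choosing $\varphi=\psi(x-\cdot)-\psi_m$ and then $\varphi=\chi(x-\cdot)$, we obtain
\[
|(\psi-\psi_m)*(\rho w)|\le Cc^2,\qquad|\chi*(\rho w)|\le Cc^2\cN .
\]
Now \eqref{gsup} improves to $\|g\|\le C(c^2+e^{-mt})$. Since $\dot\Theta=g\cN-\chi*(\rho g)-\chi*(\rho w)$, the claim \eqref{loc} follows.

\emph{Step 2: the equations.} Put $b:=cE_x/E$ and $k:=cg_{xx}/E$. By Step 1,
\begin{equation}\label{bk}
|b|\le Cc(\cN+e^{-\nu t}),\qquad|k|\le Cc(c\cN+e^{-\nu t}).
\end{equation}
We have $w_x=E(U-V)/2$, $\sigma_x=-E(U+V)/2$ and $ca_x/E=b-k$. Hence \eqref{rs}, \eqref{E} and \eqref{w} give
\begin{align*}
U^\bp&=\tfrac E2(1+U)(V-U)+b(U-j-jU)+k,& j^\bp&=E(V-j),\\
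V'&=\tfrac E2(1-V)(U-V)+b(j-V-jV)+k,& j'&=E(U-j),
\end{align*}
and $D_tj=(j^\bp+j')/2$.

\emph{Step 3: the invariant region.} For positive constants $\eta_1,\Lambda_1,\Lambda_2$, define
\[
J:=\eta_1\exp\big(\Lambda_1\Theta+\Lambda_2(1-e^{-\nu t})\big),\qquad
n:=\frac{3cJ_x}{2E}=\frac{3c\Lambda_1\cN J}{2E},
\]
and
\[
W_1:=U-\frac j3-J-n,\qquad W_2:=V-\frac j3-J+n,\qquad W_3:=\frac{2j}3-J .
\]
The correction $n$ cancels the terms $\pm cJ_x$ in $J'$ and $J^\bp$. Indeed, Step 2 gives
\begin{align*}
W_1^\bp&=E\big(\tfrac16+\tfrac U2\big)(W_2-W_1)+\big(\tfrac E3-b\big)(W_3-W_1)-\Gamma_1,\\
W_2'&=E\big(\tfrac16-\tfrac V2\big)(W_1-W_2)+\big(\tfrac E3+b\big)(W_3-W_2)-\Gamma_2,\\
D_tW_3&=\tfrac E3(W_1+W_2-2W_3)-\Gamma_3,
\end{align*}
where
\begin{align*}
\Gamma_1&=\dot J+cJ_x\big(j+\tfrac32U\big)+bjU-bn-k+n^\bp,\\
\Gamma_2&=\dot J+cJ_x\big(j+\tfrac32V\big)+bjV-bn-k-n',\\
\Gamma_3&=\dot J+cJ_xj .
\end{align*}
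Let $C_*$ denote constants which may also depend on $\eta_1,\Lambda_1,\Lambda_2$, but not on $c$. By Step 1, the derivatives of $\ln\cN$, $\ln E$ and $\ln J$ along both acoustic characteristics are bounded by $C_*(c+e^{-\nu t})$. Therefore
\[
0<n\le C_*c\cN,\qquad |n^\bp|+|n'|\le C_*c(c\cN+e^{-\nu t}).
\]
For the factors $j,U,V$ displayed in the $\Gamma_i$, substitute
\[
j=\tfrac32J+\tfrac32W_3,\quad U=\tfrac32J+n+W_1+\tfrac12W_3,\quad V=\tfrac32J-n+W_2+\tfrac12W_3 .
\]
The terms which contain some $W_l$ have coefficients bounded by $C_*c$. For small $c$, the off-diagonal coefficients of the system thus remain positive. By \eqref{loc} and \eqref{bk}, the remaining part of each $\Gamma_i$ is at least
\begin{multline*}
\dot J+\tfrac32cJJ_x-\tfrac94|b|J^2-C_*c(c\cN+e^{-\nu t})\\
\ge\big(\tfrac32\Lambda_1-C\big)c\cN J^2+(\nu\Lambda_2-C\Lambda_1)Je^{-\nu t}-C_*c(c\cN+e^{-\nu t}).
\end{multline*}
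Choose $\Lambda_1$, and then $\Lambda_2$, so that $\frac32\Lambda_1-C\ge1$ and $\nu\Lambda_2-C\Lambda_1\ge1$. Next choose $\eta_1$ so that $J\le1/100$. Since $J\ge\eta_1$, we can then choose $A_0$ so that the last expression is nonnegative and $n\le\eta_1/2$. Finally put $\eta=m\eta_1/2$.

With these choices $W_i\le0$ initially, and the comparison principle preserves this. Thus $U-j/3$, $V-j/3$ and $2j/3$ are at most $1/50$. The reflection $(x,u)\mapsto(-x,-u)$ takes $(U,V,j)$ to $(-V,-U,-j)$, so they are also at least $-1/50$. Hence $|U|,|V|,|j|\le3/100$.
\end{proof}

\section{Finite time breakdown for super-critical initial data}\label{sec4}

We now show that the thresholds of Section \ref{sec3} are attained. We begin with the counterpart of Theorem \ref{T1}, in the notation \eqref{delta}.

\begin{theorem}\label{T4}
Consider \eqref{EA} on $\T$ with $\gamma=1$, any $A>0$ and $C^1$ data. The solution breaks down in finite time if, at some point $x_0$,
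\[
\min\{r_0(x_0),s_0(x_0)\}<-\delta\sqrt{\rho_0(x_0)/\rho_*}\,.
\]
\end{theorem}

\begin{remark}
Under \eqref{B}, this condition follows from \eqref{super} with $K=2B^3$.
\end{remark}

\begin{proof}
By symmetry we may assume that $r_0(x_0)$ attains the minimum. Put $Z:=-X\sqrt{\rho_*}\,e^{-\delta t/2}$. Where $Z\ge0$, \eqref{X} and Lemma \ref{lower} give
\begin{equation}\label{Z}
Z^\bp\ge\frac12\big(Z^2+(\psi_m-\delta)Z-\delta\psi_m\big)=\frac12(Z-\delta)(Z+\psi_m).
\end{equation}
So $Z$ blows up in finite time once it exceeds $\delta$, as it does at $(x_0,0)$.
\end{proof}

The next result completes the dichotomy \eqref{dich}.

\begin{theorem}\label{T5}
Consider \eqref{EA} on $\T$ with $\gamma\ge1$, or on $\R$ with $\gamma=1$, with data as in Lemma \ref{layer}. If $u_{0x}+\psi*\rho_0<0$ at some point $x_0$, then the solution breaks down in finite time for all sufficiently small $A$.
\end{theorem}

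\begin{proof}
Take $g(0)=u_0$ and $T_0:=1/|E(x_0,0)|$. Suppose that the solution is smooth on $[0,T_0+1]$. The constants $C$ are independent of $A\le1$ and of the parameter $N$ below.

Put $\varrho:=\rho(x,t)/\rho_0(x)$ and $\ell:=\rho_{0x}/\rho_0$. We have $|F|\le2\psi_M\|u\|$. Gronwall's inequality, applied to $R,S$ if $\gamma>1$ and to $u\pm c\ln\varrho$ if $\gamma=1$, gives $|u|+c\le C$. Redefine $X:=rv$ and $Y:=sv$, where $v:=\varrho^{-1/2}$. Then
\begin{align*}
X^\bp&=\tfrac12(a-r+\lambda\ell)X+\tfrac\theta2(r-a)(Y-X)-ca_xv,\\
D_tv&=\tfrac14(X+Y)+\tfrac12(u\ell-a)v .
\end{align*}
Let $M(t)$ be the largest of $\sup X$, $\sup Y$ and $\psi_M\sup v$. The $\theta$-term occurs only on $\T$. It is nonpositive where $X=M$, because there $r\ge a$ and $Y\le X$. Hence $M$ grows at most exponentially, and $v\le C$.

The $\theta$-term is also nonpositive where $X$ attains a negative minimum of $X$ and $Y$. At such a point, and everywhere if $\theta=0$,
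\[
X^\bp\le C(1+|X|)-X^2/C .
\]
So there is a constant $C_2$ such that a value $X\le-C_2$ at a time $t\le T_0$ forces blow-up within one unit of time. It remains to find such a value.

Along the test trajectory from $x_0$ we have $\dot E\le-E^2$. For large $N$, therefore, $\inf E$ first reaches $-N$ at some time $t_N\le T_0$. Up to that time $\cJ\ge1/(CN)$, by \eqref{E}. Indeed, on trajectories with $|E(0)|\le e^{-\psi_MT_0}/(2T_0)$ we have $\cJ\ge e^{-\psi_MT_0}/2$, and on the others we use $\cJ=E(0)/E$. By Lemma \ref{layer},
\[
\big(\ln(\rho\cJ)\big)^{\textstyle\cdot}=-w_x-w\sigma_x/c=O(C_N\sqrt A).
\]
Since $g$ and $\ell$ are bounded, $\rho_0$ changes by a bounded factor along test trajectories. Thus $\varrho\le CN$ for small $A$. At time $t_N$, Lemma \ref{layer} also gives a point where $r\le2-N$. There $X\le-(N-2)/\sqrt{CN}$, which is below $-C_2$ if $N$ was fixed large enough.
\end{proof}

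Our final example shows that the margin in \eqref{sub} cannot be replaced by $o(\sqrt A)$.

\medskip
\noindent\textbf{Example.}
Let $\gamma=1$, and let $\psi$ be any non-constant kernel on $\T$ as in Section \ref{sec2}. Fix $x_0$, and choose a smooth $\rho_0>0$, constant near $x_0$, with $\psi_x*\rho_0(x_0)=2b>0$. For this it suffices to put most of the mass near a point $y$ where $\psi_x(x_0-y)>0$.

Given $\varepsilon\in(0,1)$ and small $A$, choose a smooth $u_0$ with mean zero, supported in a short interval on which $\rho_0$ is constant, such that
\[
\|u_0\|\le\sqrt A,\qquad|u_{0x}|\le\psi_M,\qquad u_{0x}+\psi*\rho_0\ge\varepsilon\sqrt A\quad\text{with equality at }x_0 .
\]
For small $A$ we then have $r_0,s_0\ge\varepsilon\sqrt A$. So \eqref{ct1} holds strictly, and \eqref{B} holds with $B$ independent of $A$.

Suppose that the solution is global. Gronwall's inequality gives $|R|,|S|\le C\sqrt A\,e^{2\psi_Mt}$, and in particular $|\ln\rho|\le C$ for $t\le1$. On any fixed interval $[0,T]$, particles and characteristics move by $O(\sqrt A)$. For small $A$ we therefore have $a_x\ge b$ along the $\lambda$-characteristic from $x_0$, and \eqref{X} gives
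\[
X^\bp\le\frac a2X-\frac{b\sqrt A}{\sqrt\rho},\qquad X(0)=\frac{\varepsilon\sqrt A}{\sqrt{\rho_0(x_0)}} .
\]
Fix $\varepsilon$ small. Then $X(1)\le-\kappa\sqrt A$, with $\kappa>0$ independent of $A$ and $T$, and so
\[
X(T)\le-\kappa\sqrt A\,e^{\psi_m(T-1)/2}.
\]
Now $\delta$ is a fixed multiple of $\sqrt A$, and $\rho_*\ge B^{-3}$. Taking $T$ large and then $A$ small, we get $Z(T)>\delta$, and \eqref{Z} contradicts global existence. Thus these solutions break down, although their data exceed the threshold \eqref{ct1} by $\varepsilon\sqrt A$.

\begin{thebibliography}{TCGW}

\bibitem[ACC]{ACC} D. Amadori, F. A. Chiarello and C. Christoforou, \emph{Euler-flocking system with nonlocal dissipation in 1D: periodic entropy solutions}, arXiv:2410.20493.

\bibitem[BTX]{BTX} X. Bai, C. Tan and L. Xue, \emph{Global well-posedness and asymptotic behavior for the Euler-alignment system with pressure}, arXiv:2402.07686.

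\bibitem[CCYZ]{CCYZ} J. A. Carrillo, G.-Q. Chen, D. Yuan and E. Zatorska, \emph{Global solutions of the one-dimensional compressible Euler equations with nonlocal interactions via the inviscid limit}, arXiv:2403.08576.

\bibitem[CCTT]{CCTT} J. A. Carrillo, Y.-P. Choi, E. Tadmor and C. Tan, \emph{Critical thresholds in 1D Euler equations with nonlocal forces}, Math. Models Methods Appl. Sci. 26 (2016), 185--206; arXiv:1411.1791.

\bibitem[Ch]{Ch} Y.-P. Choi, \emph{The global Cauchy problem for compressible Euler equations with a nonlocal dissipation}, Math. Models Methods Appl. Sci. 29 (2019), 185--207.

\bibitem[CJ]{CJ} Y.-P. Choi and J. Jung, \emph{Global large smooth solutions and overdamped limits for the damped isothermal Euler--Poisson system}, arXiv:2606.04693.

\bibitem[CT]{CT} Y.-P. Choi and E. Tadmor, \emph{Finite-time breakdown of the Euler-alignment system for supercritical initial data}, arXiv:2607.08060.

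\bibitem[CDS]{CDS} P. Constantin, T. D. Drivas and R. Shvydkoy, \emph{Entropy hierarchies for equations of compressible fluids and self-organized dynamics}, SIAM J. Math. Anal. 52 (2020); arXiv:1908.01784.

\bibitem[Gl]{Gl} J. Glimm, \emph{Solutions in the large for nonlinear hyperbolic systems of equations}, Comm. Pure Appl. Math. 18 (1965), 697--715.

\bibitem[KMT]{KMT} T. Karper, A. Mellet and K. Trivisa, \emph{Hydrodynamic limit of the kinetic Cucker--Smale flocking model}, Math. Models Methods Appl. Sci. 25 (2015), 131--163.

\bibitem[La]{La} P. D. Lax, \emph{Development of singularities of solutions of nonlinear hyperbolic partial differential equations}, J. Math. Phys. 5 (1964), 611--613.

\bibitem[LY]{LY} T.-T. Li and W.-C. Yu, \emph{Boundary Value Problems for Quasilinear Hyperbolic Systems}, Duke Univ. Math. Ser. V, 1985.

\bibitem[Pe]{Pe} Y.-J. Peng, \emph{Global large smooth solutions for isothermal Euler equations with damping and small parameter}, J. Funct. Anal. 287 (2024).

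\bibitem[SK]{SK} Y. Shizuta and S. Kawashima, \emph{Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation}, Hokkaido Math. J. 14 (1985), 249--275.

\bibitem[Ta]{Ta} E. Tadmor, \emph{Swarming: hydrodynamic alignment with pressure}, Bull. Amer. Math. Soc. 60 (2023), 285--325.

\bibitem[TT]{TT} E. Tadmor and C. Tan, \emph{Critical thresholds in flocking hydrodynamics with non-local alignment}, Philos. Trans. Roy. Soc. A 372 (2014), 20130401.

\bibitem[TW]{TW} E. Tadmor and D. Wei, \emph{On the global regularity of sub-critical Euler--Poisson equations with pressure}, J. Eur. Math. Soc. 10 (2008), 757--769.

\bibitem[TCGW]{TCGW} L. Tong, L. Chen, S. G\"ottlich and S. Wang, \emph{The global classical solution to compressible Euler system with velocity alignment}, arXiv:1912.01374.

\end{thebibliography}

\end{document}
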